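\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title{Verblunsky Coefficients With Coulomb-Type Hankel Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a probability measure on the unit circle has no singular continuous component if the Hankel matrices $\Gamma_N$ of its Verblunsky coefficients obey $\|\Gamma_N\|_p^p = O(\log N)$ in some Schatten norm, $2 \le p < \infty$. The case $p=2$ is a theorem of Damanik. For coefficients with polynomially small $\ell^2$ tails we find the exact reach of this criterion: for regular convex $\Psi$, the bound $\tr \Psi(\Gamma_N^*\Gamma_N) = O(\log N)$ excludes a singular continuous component if and only if $\log \Psi$ is integrable at zero. The rate $\log N$ is optimal for every such $\Psi$.
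\end{abstract}

\maketitle

\section{Introduction}

Consider a probability measure $d\mu$ with infinite support on the unit circle $\partial\D$, and write $\Phi_n$ and $\varphi_n$ for its monic and normalized orthogonal polynomials. In terms of $\Phi_n^*(z) = z^n \overline{\Phi_n(1/\bar z)}$, the Szeg\H{o} recursion reads
$$
\Phi_{n+1}^*(z) = \Phi_n^*(z) - \alpha_n z \Phi_n(z).
$$
It sets up a bijection between such measures and sequences $\alpha = (\alpha_n)_{n \ge 0}$ in $\D$, the Verblunsky coefficients. Our general reference is \cite{simon1,simon2}. We write $d\mu_{\rm sing} = d\mu_{\rm sc} + d\mu_{\rm pp}$ for the singular part of $d\mu$.

Golinskii and Ibragimov \cite{gi} proved that $d\mu_{\rm sing} = 0$ when $\sum (n+1)|\alpha_n|^2$ converges. Simon \cite{s} allowed this series to diverge at the Coulomb rate,
\begin{equation}\label{coulomb}
\sum_{n=0}^N (n+1)|\alpha_n|^2 \le A \log N,
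\end{equation}
and showed that there are then at most $4A$ mass points \cite[Theorem~10.12.7]{simon2}. Damanik \cite{d} proved that \eqref{coulomb} also implies $d\mu_{\rm sc} = 0$. His model was the corresponding theorem for Schr\"odinger operators by Kiselev \cite{k}, who showed as well that, for those operators, any slower decay permits singular continuous spectrum. Below the Coulomb rate, there are bounds on the Hausdorff dimension of $d\mu_{\rm sing}$ \cite{dgo}, and $d\mu_{\rm sc}$ is known to vanish for oscillatory coefficients of special form; see, for example, \cite{lukic}.

Our aim is to replace \eqref{coulomb} by a much weaker condition that takes oscillation into account, and to determine how far one can go. Let
$$
\Gamma_N = \Gamma_N(\alpha) = (\alpha_{i+k})_{0 \le i,k < N}.
$$
The Hilbert--Schmidt norm of this Hankel matrix obeys
$$
\sum_{n<N} (n+1)|\alpha_n|^2 \le \|\Gamma_N\|_2^2 \le \sum_{n<2N} (n+1)|\alpha_n|^2,
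$$
so Damanik's hypothesis says that $\|\Gamma_N\|_2^2 = O(\log N)$. We will give less weight to the small singular values. Call $\Psi : [0,\infty) \to [0,\infty)$ a \emph{gauge} if it is convex, $\Psi(0) = 0$, and $\Psi(t) > 0$ for $t > 0$, and put
$$
\Theta_N = \Theta_N(\alpha) = \tr \Psi(\Gamma_N^* \Gamma_N).
$$
We will use the following two conditions:
\begin{gather}
\int_0^1 \log \Psi(t) \, dt > -\infty, \label{logint} \\
\sum_{k \ge n} |\alpha_k|^2 = O(n^{-\kappa}) \quad \text{for some } \kappa > 0. \label{tail}
\end{gather}
Note that \eqref{coulomb} implies \eqref{tail} for every $\kappa < 1$.

\begin{theorem}\label{main}
Suppose the gauge $\Psi$ obeys \eqref{logint}, $\alpha$ obeys \eqref{tail}, and
$$
A = \liminf_{N \to \infty} \frac{\Theta_N}{\log N} < \infty.
$$
Then $d\mu_{\rm sc} = 0$ and $d\mu$ has at most $CA$ mass points, where $C$ depends only on $\Psi$ and $\kappa$.
\end{theorem}

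There is a converse for gauges that are \emph{regular}, by which we mean that $t \log \Psi(t)$ is monotone near zero.

\begin{theorem}\label{converse}
Suppose $\Psi$ is a regular gauge for which \eqref{logint} fails, and $h(n) > 0$ tends to infinity. Then there are Verblunsky coefficients with
$$
|\alpha_n| \le \frac{h(n)}{n+1}, \qquad \Theta_N = o(\log N), \qquad d\mu_{\rm sc} \neq 0.
$$
\end{theorem}

\begin{coro}\label{cor}
{\rm (a)} If $\|\Gamma_N\|_p^p = O(\log N)$ for some Schatten norm with $2 \le p < \infty$, then $d\mu_{\rm sing}$ has finite support.

{\rm (b)} Let $\Psi$ be a regular gauge. Then \eqref{tail} and $\Theta_N = O(\log N)$ force $d\mu_{\rm sc} = 0$ if and only if \eqref{logint} holds.

{\rm (c)} Let $\Psi$ be a gauge obeying \eqref{logint}, and let $F(N) > 0$. Then \eqref{tail} and $\Theta_N = O(F(N))$ force $d\mu_{\rm sc} = 0$ if and only if $\liminf F(N)/\log N < \infty$.
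\end{coro}

\noindent\textit{Remarks.} (a) For the gauges $\Psi(t) = t \exp(-t^{-\beta})$, $0 < \beta \le 1$, the criterion holds when $\beta < 1$ and fails when $\beta = 1$. Part (c) of the corollary with $\Psi(t) = t$ shows that the rate in \eqref{coulomb} is optimal.\\[1mm]
(b) Theorem~\ref{main} covers coefficients that are barely square summable on the power scale. Suppose $\sup_{|z|=1} |\sum_{2^k \le n < 2^{k+1}} \alpha'_n z^n| = O(2^{-\delta k})$ with $\delta > 0$. An example is $\alpha_n' = \pm c (n+1)^{-1/2-\delta}$ with Rudin--Shapiro signs. The Hankel matrix of the $k$th block has rank at most $2^{k+1}$ and norm $O(2^{-\delta k})$, so $\|\Gamma_N(\alpha')\|_p$ is bounded for $p > 1/\delta$. Since $\Theta_N$ is a convex function of the sequence, the theorem applies, with $\Psi(t) = t e^{-1/\sqrt t}$, to the sum of $\alpha'$ and any sequence obeying \eqref{coulomb}.\\[1mm]
(c) Condition \eqref{tail} cannot be dropped from Theorem~\ref{main}: very sparse sequences have $A = 0$ and can give purely singular continuous measures \cite[Section~12.5]{simon2}. Part (a) of the corollary does not need it. We do not know whether it is needed in part (b), and we do not settle the case of irregular gauges that violate \eqref{logint}.

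\medskip

Section~2 contains two general estimates, from which Theorem~\ref{main} is derived in Section~3. In Section~4 we produce mass points while keeping $\Theta_N$ small, and in Section~5 we prove Theorem~\ref{converse} and the corollary.

Several ideas come from earlier work. Counting resonant points by almost orthogonality goes back to \cite{kls} and is used in \cite{d,k}. Bisection of ordered products is a method of Christ and Kiselev \cite{ck}, and the logarithmic weight in Lemma~\ref{product} is a dyadic relative of a Hilbert--Schmidt norm used in \cite{kvz}. The profiles in Section~4 are modeled on Fej\'er's polynomials \cite[Chapter~VIII]{z}. The plan of building a Cantor measure by repeatedly splitting mass points is Kiselev's \cite{k}. A different Hankel operator, whose symbol is the scattering function, is used to study absolute continuity in \cite{gkpy}.

\section{Transfer Matrices and the Singular Part}

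We regard $\C$ as a real plane and write $X(b)$ for the real-linear map $u \mapsto b \bar u$, which has norm $|b|$. For $|z| = 1$, the Szeg\H{o} recursion becomes
$$
\Phi_{n+1}^*(z) = T_n(z) \Phi_n^*(z), \qquad T_n(z) = I - X(\alpha_n z^{n+1}).
$$
We have $\det T_n = \rho_n^2$, where $\rho_n = (1-|\alpha_n|^2)^{1/2}$, and $\rho_n^{-1} T_n$ propagates $\varphi_n^*$. For an interval of integers $J = [a,b)$, let
$$
T_J = T_{b-1} \cdots T_a, \qquad \sigma_J(z) = \sum_{n \in J} \alpha_n z^{n+1}.
$$

The first lemma is a classical consequence of Szeg\H{o}'s theorem.

\begin{lemma}\label{mass}
We have $\int |\Phi_n|^2 \, d\mu_{\rm sing} \le \sum_{k \ge n} |\alpha_k|^2$.
\end{lemma}

\begin{proof}
We may assume $\alpha \in \ell^2$. Let $w$ be the density of $d\mu$ with respect to $d\theta/2\pi$. Since $\Phi_n^*(0) = 1$, we have $\int \log|\Phi_n^*| \, d\theta \ge 0$. Jensen's inequality and Szeg\H{o}'s theorem \cite[Theorem~2.3.1]{simon1} then give
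$$
\int |\Phi_n|^2 w \, \frac{d\theta}{2\pi} \ge \exp \int \log w \, \frac{d\theta}{2\pi} = \prod_{k \ge 0} \rho_k^2.
$$
Subtract this from $\int |\Phi_n|^2 d\mu = \prod_{k<n} \rho_k^2$. The difference is at most $1 - \prod_{k \ge n} \rho_k^2 \le \sum_{k \ge n} |\alpha_k|^2$.
\end{proof}

The second lemma bounds $T_J$ by expressions that are linear or quadratic in $\alpha$. If $|J|$ is a power of two, let $\mathcal D(J)$ consist of $J$ and all intervals obtained from it by repeated bisection.

\begin{lemma}\label{product}
If $|J|$ is a power of two and $|z| = 1$, then
$$
\log \|T_J(z)\| \le |\sigma_J(z)| + 2 \sum_{J' \in \mathcal D(J)} \log_2 \Bigl( \frac{|J|}{|J'|} \Bigr) |\sigma_{J'}(z)|^2.
$$
\end{lemma}

\begin{proof}
Denote the last sum by $B$, and put
$$
S = \sum_{J' \in \mathcal D(J) \setminus \{J\}} |\sigma_{J'}|^2, \qquad g = |\sigma_J|, \qquad E = \|T_J - I + X(\sigma_J)\|.
$$
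We claim that $E \le S e^B$. If $|J| = 1$, then $E = 0$. Otherwise, let subscripts $1,2$ refer to the two halves of $J$, so that
$$
S = S_1 + S_2 + g_1^2 + g_2^2, \qquad B = B_1 + B_2 + S.
$$
From $T_J - I = (T_{J_1} - I) + (T_{J_2} - I) + (T_{J_2} - I)(T_{J_1} - I)$ and induction,
\begin{align*}
E & \le E_1 + E_2 + (g_1 + E_1)(g_2 + E_2) \\
& \le e^{B_1+B_2} \bigl[ S_1 + S_2 + (g_1 + S_1)(g_2 + S_2) \bigr] \\
& \le e^{B_1+B_2} \bigl[ S_1 + S_2 + g_1^2 + g_2^2 + S_1^2 + S_2^2 \bigr] \le e^{B_1+B_2} (S + S^2) \le S e^B.
\end{align*}
This proves the claim. As $S \le B$, we get $\|T_J\| \le 1 + g + S e^B \le e^{g + 2B}$.
\end{proof}

We also record some standard facts. A gauge is continuous and strictly increasing, and $\Psi(t)/t$ is nondecreasing. The singular values of matrices obey $s_n(Y+Z) \le s_n(Y) + \|Z\|$, and they do not increase on passing to a submatrix. Thus $\Theta_N$ is nondecreasing in $N$. Since $s \mapsto \Psi(s^2)$ is convex and increasing, Ky Fan's inequalities show that $\Theta_N(\alpha)$ is convex in $\alpha$, where $\alpha$ may be any complex sequence. See \cite{b} for the matrix inequalities.

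\section{Absence of a Singular Continuous Component}

By Lemma~\ref{mass}, every arc charged by $d\mu_{\rm sing}$ contains a point at which the transfer matrices grow polynomially. We will show that each such point accounts for a fixed multiple of $\log N$ in $\Theta_N$.

Let $N = 2^j$. For $m \ge 1$ and $L \in \{1,2,4,\ldots,N/2\}$, put
$$
Q_{L,m}(z) = \frac1L \sum_{2^m L \le a < 2N} |\sigma_{[a,a+L)}(z)|^2.
$$
This vanishes unless $2^m L \le N$. Sums over $L$ run through the $j$ values just listed.

\begin{lemma}\label{growth}
For $0 < \varepsilon \le 1/2$ and $|z| = 1$,
$$
\frac1N \sum_{N \le n < 2N} \log \|T_{[0,n)}(z)\| \le 2 + 3\varepsilon j + \frac1\varepsilon \sum_L \sum_{m \ge 1} Q_{L,m}(z).
$$
\end{lemma}

\begin{proof}
Fix $n \in [N,2N)$. Call $[a,a+L)$ admissible if $L$ is a power of two, $a \equiv n \pmod L$, and $2L \le a < n$. Halves of admissible intervals are admissible, and the maximal admissible intervals partition $[2,n)$. An admissible interval with $a \ge 5L$ is half of an admissible interval. So there are at most three maximal intervals of each length, and at most $3j$ in all.

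For a maximal $J$, Lemma~\ref{product} and $|\sigma_J| \le \varepsilon + |\sigma_J|^2/\varepsilon$ give
$$
\log \|T_J\| \le \varepsilon + \frac1\varepsilon \sum_{J' \in \mathcal D(J)} \Bigl( 1 + \log_2 \frac{|J|}{|J'|} \Bigr) |\sigma_{J'}|^2.
$$
If $J' = [a,a+L)$, then $2|J| \le a$, so the factor in parentheses is at most the number of $m \ge 1$ with $2^m L \le a$. Sum over $J$, use $\log\|T_{[0,2)}\| \le 2$, and average over $n$. A given interval of length $L$ is admissible for a proportion at most $1/L$ of the values of $n$, and the lemma follows.
\end{proof}

\begin{lemma}\label{hankel}
Suppose $z_1,\ldots,z_K \in \partial\D$ have mutual distances at least $d$, and let $L_0 = 2K/d$. Then, for every $m \ge 1$,
$$
2^{m-1} \sum_{l=1}^K \sum_{L \ge L_0} \Psi\bigl( \tfrac12 Q_{L,m}(z_l) \bigr) \le \Theta_{2N}.
$$
\end{lemma}

\begin{proof}
For each $L \ge L_0$ with $2^m L \le N$, divide $[2^{m-1}L, 2^m L)$ into $2^{m-1}$ intervals $[b,b+L)$. To each of them and each $l$, attach the unit vector
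$$
v(k) = L^{-1/2} z_l^k \, 1_{[b,b+L)}(k)
$$
in $\C^{2N}$. The $i$th entry of $\Gamma_{2N} v$ has modulus $L^{-1/2} |\sigma_{[i+b,i+b+L)}(z_l)|$. Since $b \le 2^m L$, it follows that $\|\Gamma_{2N} v\|^2 \ge Q_{L,m}(z_l)$.

Two distinct vectors of this family either have disjoint supports, or belong to the same interval and have an inner product of modulus at most $2/(Ld) \le 1/K$. The Gram matrix therefore has norm at most $2$, and $\sum_v |\langle v,e \rangle|^2 \le 2$ for every unit vector $e$. Let $e_r$ be an orthonormal eigenbasis of $\Gamma_{2N}^* \Gamma_{2N}$, with eigenvalues $\lambda_r$. By convexity and $\Psi(0) = 0$,
$$
\Psi\bigl( \tfrac12 \|\Gamma_{2N} v\|^2 \bigr) \le \sum_r \tfrac12 |\langle v,e_r \rangle|^2 \Psi(\lambda_r).
$$
Now sum over $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $\kappa \le 1$. Fix $A' > A$. Since $\Theta_N$ is nondecreasing, there are arbitrarily large $N = 2^j$ with $\Theta_{2N} \le A' j$, and we consider only these.

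Suppose the support of $d\mu_{\rm sing}$ contains $K \ge 1$ distinct points. Choose $K$ closed arcs of positive singular measure, at mutual distances at least $d > 0$. By Lemma~\ref{mass} and \eqref{tail}, the $l$th arc contains a point $z_l$, depending on $N$, with
$$
\frac1N \sum_{N \le n < 2N} |\Phi_n(z_l)|^2 = O(N^{-\kappa}).
$$
We have $|\Phi_n| \ge \det T_{[0,n)} / \|T_{[0,n)}\|$, and the determinants are bounded below because $\alpha \in \ell^2$. Jensen's inequality yields
\begin{equation}\label{lower}
\frac1N \sum_{N \le n < 2N} \log \|T_{[0,n)}(z_l)\| \ge \frac\kappa2 \log N - O(1) \ge \frac{\kappa j}{3} - O(1).
\end{equation}

For the opposite bound, apply Jensen's inequality to Lemma~\ref{hankel}, whose left side has at most $Kj$ terms. After summation over $m$, this gives
$$
\frac{1}{Kj} \sum_{l} \sum_{L \ge L_0} \sum_{m \ge 1} Q_{L,m}(z_l) \le 2\, \Omega(A'/K), \qquad \Omega(x) = \sum_{m \ge 0} \Psi^{-1}(2^{-m} x).
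$$
The values $L < L_0$ are harmless. Indeed, the Cauchy--Schwarz inequality gives $Q_{L,m} \le L \sum_{k \ge 2^m} |\alpha_k|^2$, which is summable in $m$ by \eqref{tail}. Now combine Lemma~\ref{growth} with \eqref{lower}, average over $l$, divide by $j$, and let $j \to \infty$:
$$
\frac\kappa3 \le 3\varepsilon + \frac2\varepsilon \, \Omega(A'/K).
$$
With $\varepsilon = \kappa/18$, we obtain $\Omega(A'/K) \ge \kappa^2/216$. On the other hand, for $x \le 1$,
$$
\Omega(x) = \int_0^\infty \#\{ m \ge 0 : 2^{-m} x > \Psi(t) \} \, dt \le \int_0^{\Psi^{-1}(x)} \Bigl( 1 + \log_2 \frac{1}{\Psi(t)} \Bigr) dt.
$$
By \eqref{logint}, this tends to zero with $x$. Hence $A'/K \ge 1/C$ for a constant $C$ depending only on $\Psi$ and $\kappa$. Letting $A' \downarrow A$ gives $K \le CA$.
\end{proof}

\section{Mass Points With a Small Hankel Trace}

In this section and in the construction of the next, $\Psi$ is a regular gauge for which \eqref{logint} fails. We first force $\varphi_n$ to decay at finitely many prescribed points.

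For a complex step function $g$ on $[-\frac12,\frac12)$, let $\cT(g)$ be the real-linear map $u(-\frac12) \mapsto u(\frac12)$ defined by $u' = -g \bar u$. It has determinant one, and
\begin{equation}\label{rotate}
\cT(\omega g) = \omega^{1/2} \, \cT(g) \, \omega^{-1/2}, \qquad |\omega| = 1.
\end{equation}
In particular, for any $u \in \C$ we can choose $\omega$ so that $|\cT(\omega g) u| = |u|/\|\cT(g)\|$.

\begin{lemma}\label{average}
Suppose $z_1,\ldots,z_K \in \partial\D$ have mutual distances at least $d \in (0,1]$, and $|\omega_1| = \cdots = |\omega_K| = 1$. On $J = [a,a+L)$, let
\begin{equation}\label{block}
\alpha_n = \frac1L \, g\Bigl( \frac{n-a}{L} - \frac12 \Bigr) \sum_{l=1}^K \omega_l \bar z_l^{\,n+1},
\end{equation}
with $L$ so large that $|\alpha_n| \le \frac12$. Then, for $z = z_l e^{i\theta}$, the ordered product of $\rho_n^{-1} T_n(z)$ over $J$ equals
$$
\cT(\omega_l e^{ia\theta} g) + O\Bigl( \frac{1}{Ld} + L|\theta| \Bigr),
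$$
and all partial products are $O(1)$. The implied constants depend only on $g$ and $K$.
\end{lemma}

\begin{proof}
The coefficients $\alpha_n z^{n+1}$ are $O(1/L)$. For such coefficients, the partial products are bounded and have bounded variation in either endpoint. If two such coefficient sequences differ by $y_n$, the full products differ by a sum of terms $T' X(y_n) T''$, with partial products $T',T''$. Summation by parts bounds this by a constant times the largest partial sum of $y$.

Compare $\alpha_n z^{n+1}$ with $L^{-1} \omega_l e^{ia\theta} g(\frac{n-a}{L} - \frac12)$. The partial sums of the difference are $O(L|\theta| + 1/(Ld))$. The first term comes from replacing $e^{i(n+1)\theta}$ by $e^{ia\theta}$, and the second from summing $(z_l \bar z_{l'})^{n+1}$ for $l' \neq l$. The product for the simpler coefficients is Euler's approximation to $\cT(\omega_l e^{ia\theta} g)$, with error $O(1/L)$. Finally, $\prod_J \rho_n = 1 + O(1/L)$.
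\end{proof}

Next we define profiles $g$ for which $\cT(g)$ is large although the Fourier transform $\hat g(\xi) = \int g(x) e^{i\xi x} dx$ is small. Let
$$
\psi = 2 \bigl( 1_{[-1,-1/2)} - 1_{[1/2,1)} \bigr), \qquad \chi = \tfrac12 1_{[-1,1)},
$$
and put $\psi_m(x) = 2^m \psi(2^m x)$, $\chi_m(x) = 2^m \chi(2^m x)$. For a power of two $r \ge 4$ and integers $q$ with $r/2 < q \le r$, define
$$
p_q = 2^{2-q} \sum_{2^{q-1} \le m < 2^q} \psi_m + \begin{cases} 0, & q < r, \\ i 2^{-r} \bigl( \chi_{2^r} - 4 \cdot 1_{[1/4,1/2)} \bigr), & q = r, \end{cases}
\qquad g_r = \sum_{r/2 < q \le r} p_q.
$$
Note that $q$ determines $r$.

\begin{lemma}\label{profile}
We have $\|\cT(g_r)\| \ge e^r$ and, with an absolute constant $C$,
$$
\|p_q\|_2^2 \le C \, 2^{2^q}, \qquad |\hat p_q(\xi)| \le C \, 2^{-q} \min \bigl\{ |\xi|, \, 1, \, 2^{2^q}/|\xi| \bigr\}.
$$
\end{lemma}

\begin{proof}
Put $\varepsilon = 2^{-r}$. From left to right, $g_r$ consists of four pieces, alternately real and imaginary, with integrals $r$, $i\varepsilon$, $-r$, $-i\varepsilon$. In the basis $1,i$ of $\C$, this means that
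$$
\cT(g_r) = U^{-1} D^{-1} U D, \qquad D = \diag(e^{-r},e^r), \qquad U = \begin{pmatrix} \cosh\varepsilon & -\sinh\varepsilon \\ -\sinh\varepsilon & \cosh\varepsilon \end{pmatrix}.
$$
One entry of $D^{-1}UD$ is $-e^{2r} \sinh\varepsilon$, so $\|\cT(g_r)\| \ge e^{-\varepsilon} \varepsilon e^{2r} \ge e^r$.

The $L^2$ bound holds because the summands have disjoint supports. For the Fourier bound, sum $|\hat\psi_m(\xi)| \le C \min\{ 2^{-m}|\xi|, 2^m/|\xi| \}$ over $m$, and note that $\chi_{2^r} - 4 \cdot 1_{[1/4,1/2)}$ has mean zero, $L^1$ norm $2$, and total variation $O(2^{2^r})$.
\end{proof}

The following square function estimate is a simple form of a well-known fact about Hankel operators.

\begin{lemma}\label{square}
Let $\beta$ be a finitely supported sequence with $\beta_0 = \beta_1 = 0$. Then
$$
\|\Gamma_N(\beta)\| \le 5S, \qquad S^2 = \sup_\theta \sum_{k \ge 1} \Bigl| \sum_{2^k \le n < 2^{k+1}} \beta_n e^{in\theta} \Bigr|^2.
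$$
\end{lemma}

\begin{proof}
Let $Y_k$ be the infinite Hankel matrix of the $k$th block of $\beta$, and let $R_k$ be the coordinate projection onto $[2^{k-1},2^{k+1})$. Then $Y_k = R_k Y_k + Y_k R_k - R_k Y_k R_k$. Parseval's identity gives $\sum_k \|Y_k y\|^2 \le S^2 \|y\|^2$. Every index belongs to at most two of the intervals, so $\sum R_k Y_k$ and its transpose $\sum Y_k R_k$ have norm at most $\sqrt2 \, S$. Separating even and odd $k$ shows that $\|\sum R_k Y_k R_k\| \le 2S$.
\end{proof}

\begin{prop}\label{maintain}
For all $K, W \ge 1$ there is a constant $B \ge 1$ with the following property. Suppose $N_0 \ge 2B$ is a power of two, $\alpha_0,\ldots,\alpha_{N_0-1} \in \D$ are given, and $z_1,\ldots,z_K \in \partial\D$ have mutual distances at least $2B/N_0$. Then $\alpha_n$, $n \ge N_0$, can be chosen so that
\begin{itemize}
\item[(i)] $(n+1)|\alpha_n| \le B$ for $n \ge N_0$;
\item[(ii)] $|\varphi_{n'}(z_l)| \le B \frac{n}{n'} |\varphi_n(z_l)|$ for $N_0 \le n \le n'$, and the ratios $|\varphi_n(z_l)/\varphi_n(z_{l'})|$ are bounded in $n$;
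\item[(iii)] $\Theta_N(W \alpha 1_{[N_0,N_1)}) \le \log(2N)$ for all $N$ and all powers of two $N_1 > N_0$.
\end{itemize}
\end{prop}

\begin{proof}
There is a nondecreasing function $f : (0,t_0] \to (0,1]$ with
$$
\Psi(t) \le e^{-f(t)/t}, \qquad \int_0^{t_0} \frac{f(t)}{t} \, dt = \infty.
$$
Indeed, take $f = \min\{1, -t\log\Psi(t)\}$ if $-t\log\Psi(t)$ is nondecreasing near zero, and a small constant otherwise. Put $f_r = f(4^{-r})$. By Cauchy condensation, $\sum r f_r = \infty$, where $r$ runs through the large powers of two. The terms with $f_r < r^{-2}$ have a finite sum.

Let $\Lambda \ge 1$ and $r_0$ be large numbers, to be fixed below in terms of $\Psi$, $K$, $W$. Choose a finite set $\mathcal R$ of powers of two $r \ge r_0$ such that
$$
f_r \ge r^{-2} \ \text{ for } r \in \mathcal R, \qquad \sum_{r \in \mathcal R} r f_r \ge 4\Lambda,
$$
and put $P_r = \lceil \Lambda/f_r \rceil$. On each block $[2^k,2^{k+1})$ with $2^k \ge N_0$, define $\alpha$ by \eqref{block}. The profile is $g = g_r$, where $r$ is the largest element of $\mathcal R$ for which $P_r$ divides $k$; if there is no such element, $g = 0$. Write $G_k = \log\|\cT(g)\|$. The phases $\omega_l$ on this block are chosen so that $\cT(\omega_l g)$ shrinks $\varphi_{2^k}^*(z_l)$ by the factor $e^{-G_k}$. Only finitely many profiles occur, so (i) holds for large $B$.

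The sequence $G_k$ is periodic. By Lemma~\ref{profile}, $G_k$ is at least half the sum of all $r \in \mathcal R$ with $P_r \mid k$. Its mean is therefore at least $\frac12 \sum r/P_r \ge 1$. Lemma~\ref{average} with $d = 2B/N_0$ gives
$$
|\varphi_{2^{k+1}}(z_l)| = e^{-G_k} |\varphi_{2^k}(z_l)| \bigl( 1 + O(2^{-k} N_0/B) \bigr).
$$
Within a block, $|\varphi_n(z_l)|$ changes by a bounded factor. The errors have sum $O(1/B)$ and $G_k$ does not depend on $l$, so (ii) holds for large $B$.

We turn to (iii), where $C$ will denote absolute constants. Write
$$
\Gamma_N(W\alpha 1_{[N_0,N_1)}) = \sum_q H_q,
$$
where $H_q$ collects the contributions of $p_q$ from all blocks, and $q$ runs through the integers with $r/2 < q \le r$ for some $r \in \mathcal R$. For large $B$, all jumps of $p_q$ lie at multiples of $2^{-k}$. The Fourier series of the sampled sequence $2^{-k} p_q(2^{-k} n - \frac32)$ then has modulus at most $\frac\pi2 |\hat p_q(2^k\theta)|$ for $|\theta| \le \pi$. Since $p_q$ occurs only when $P_r \mid k$, Lemmas~\ref{profile} and~\ref{square} give
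$$
\|H_q\|_2^2 \le C W^2 K^2 \, 2^{2^q} \log(2N), \qquad \|H_q\|^2 \le C W^2 K^2 \, 4^{-q} \Bigl( 1 + \frac{2^q}{P_r} \Bigr).
$$
Put $\tau_q = 2^{-q} f_r/10$, so that $\tau_{q'} \le 2^{q-q'} \tau_q$ for $q' > q$. If $r_0$ is large in terms of $\Lambda$, then $2^{-q} \le r^{-2}/\Lambda \le f_r/\Lambda$, and hence $\|H_q\|^2 \le C W^2 K^2 \tau_q/\Lambda$. We fix $\Lambda$ as so large a multiple of $W^2K^2$ that
\begin{equation}\label{high}
\Bigl\| \sum_{q' \ge q} H_{q'} \Bigr\| \le \tfrac12 \sqrt{\tau_q} \quad \text{for every } q.
\end{equation}
For large $r_0$ we also have $t_0 \ge \tau_q \ge 4^{-r} \ge 16^{-q}$. Thus $f(\tau_q) \ge f_r$, and
$$
\Psi(\tau_q)/\tau_q \le 16^q \exp(-10 \cdot 2^q).
$$

Let $q^+$ be the index that follows $q$, with $\tau_{q^+} = 0$ if $q$ is the last one. By \eqref{high}, every nonzero singular value $s_n$ of $\sum H_q$ satisfies $\tau_{q^+} < s_n^2 \le \tau_q$ for some $q$. In that case, \eqref{high} for $q^+$ gives $s_n \le 2 s_n(\sum_{q' \le q} H_{q'})$. The sum of $\Psi(s_n^2)$ over the singular values belonging to $q$ is therefore at most
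$$
4 \, \frac{\Psi(\tau_q)}{\tau_q} \Bigl\| \sum_{q' \le q} H_{q'} \Bigr\|_2^2 \le C W^2 K^2 \, 16^q \, 2^{2^q} e^{-10 \cdot 2^q} \log(2N).
$$
Summing over $q > r_0/2$ gives (iii), once $r_0$ is large enough.
\end{proof}

\section{Presence of a Singular Continuous Component}

Say that $\alpha$ \emph{traps} the distinct points $z_1,\ldots,z_K$ if, for some $C$ and all $n \le n'$ and $l,l'$,
$$
(n+1)|\alpha_n| \le C, \qquad |\varphi_{n'}(z_l)| \le C \, \frac{n+1}{n'+1} \, |\varphi_n(z_l)|, \qquad |\varphi_n(z_l)| \le C |\varphi_n(z_{l'})|.
$$
The sequences from Proposition~\ref{maintain} have this property. Trapped points are mass points, because
\begin{equation}\label{atom}
\mu(\{z\}) = \Bigl( \sum_{n \ge 0} |\varphi_n(z)|^2 \Bigr)^{-1};
\end{equation}
see \cite[Section~2.7]{simon1}. To split a trapped point, we need the shape of $\varphi_N^*$ near it.

\begin{lemma}\label{shape}
Suppose $\alpha$ traps $z_1$. Put $m = \mu(\{z_1\})$ and $\delta = |\varphi_N(z_1)|^2$. There is a bounded sequence $\zeta_N$ with $\Im \zeta_N = -1/(2m)$ such that, for each fixed $x \in \R$ and $z = z_1 e^{ix\delta}$,
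$$
\frac{\varphi_N^*(z)}{\varphi_N^*(z_1)} = 1 + \zeta_N x + o(1), \qquad \sum_{n<N} |\varphi_n(z)|^2 = \frac1m + o(1) \qquad (N \to \infty).
$$
\end{lemma}

\begin{proof}
Put $\theta = x\delta$, $v_n = \varphi_n^*(z_1)$, and $\lambda_n = \delta/|v_n|^2$. By assumption, $\delta = O(N^{-2})$ and $\lambda_n \le C(n+1)^2/N^2$ for $n \le N$. The numbers $y_n = e^{-in\theta/2} \varphi_n^*(z)$ satisfy
$$
y_{n+1} = M_n (e^{-i\theta/2} y_n), \qquad M_n = \rho_n^{-1} T_n(z_1).
$$
We have $M_n v_n = v_{n+1}$, $\det M_n = 1$, and $M_n = I + O(|\alpha_n|)$. Therefore
$$
M_n(i\lambda_n v_n) = (c_n + i\lambda_{n+1}) v_{n+1}
$$
with real $c_n = O(|\alpha_n| \lambda_n) = O((n+1)/N^2)$ not depending on $x$. Write $y_n = (a_n + i\lambda_n b_n) v_n$ with real $a_n,b_n$. Then $a_0 = 1$, $b_0 = 0$, and
\begin{align*}
b_{n+1} & = b_n \cos\tfrac\theta2 - a_n \lambda_n^{-1} \sin\tfrac\theta2 = b_n - \tfrac x2 |v_n|^2 a_n + O(\delta)(|a_n| + |b_n|), \\
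a_{n+1} & = a_n \cos\tfrac\theta2 + b_n \lambda_n \sin\tfrac\theta2 + c_n b_{n+1} = a_n + c_n b_{n+1} + O(\delta)(|a_n| + |b_n|).
\end{align*}
Since $\sum |v_n|^2 = 1/m$, $\sum_{n<N} |c_n| = O(1)$, and $N\delta \to 0$, Gronwall's inequality bounds $a_n$ and $b_n$ uniformly for $n \le N$. Moreover, $\sum_{n \le \sqrt N} |c_n|$ and $\sum_{n \ge \sqrt N} |v_n|^2$ tend to zero. It follows in turn that
\begin{gather*}
a_n = 1 + o(1) \ \text{ for } n \le \sqrt N, \qquad b_n = -\frac{x}{2m} + o(1) \ \text{ for } \sqrt N \le n \le N, \\
a_N = 1 - \frac{x}{2m} \sum_{n<N} c_n + o(1).
\end{gather*}
As $\lambda_N = 1$ and $N\theta \to 0$, the first assertion holds with $\zeta_N = -(i + \sum_{n<N} c_n)/(2m)$. The second follows from $|y_n|^2 = (a_n^2 + \lambda_n^2 b_n^2)|v_n|^2$, because $\lambda_n = o(1)$ for $n \le \sqrt N$.
\end{proof}

\begin{prop}\label{split}
Suppose $\alpha$ traps $z_1,\ldots,z_K$, with masses $m_1,\ldots,m_K$. Let $\varepsilon \in (0,1)$ and $W \ge 1$. There is a constant $C$ such that, for infinitely many powers of two $N$, there are Verblunsky coefficients $\alpha'$ with these properties:
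\begin{itemize}
\item[(i)] $\alpha_n' = \alpha_n$ for $n < N$, and $(n+1)|\alpha_n'| \le C$ for $n \ge N$;
\item[(ii)] $\alpha'$ traps $2K$ distinct points $z_l^\pm$, where $|z_l^\pm - z_l| < \varepsilon$ and the mass of $z_l^\pm$ is at least $(1-\varepsilon) m_l/2$;
\item[(iii)] $\Theta_M(W\alpha' 1_{[N,N')}) \le \log(2M)$ for all $M$ and all sufficiently large powers of two $N'$.
\end{itemize}
\end{prop}

\begin{proof}
Let $B$ be the constant of Proposition~\ref{maintain} for $2K$ and $2W$. We will choose parameters $\eta$, $\Lambda$, $G$, $\eta'$, and $N$, in this order.

For small $\eta > 0$, put $\delta_l = |\varphi_N(z_l)|^2$ and $L = \lfloor \eta/\max_l \delta_l \rfloor$. Then $L/N \to \infty$. The $\delta_l$ are comparable, so along a subsequence of the powers of two we have $L\delta_l \to \eta_l \in (0,\eta]$, and the numbers $\zeta_N$ of Lemma~\ref{shape} converge for every $l$.

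We first select the new points. Fix $l$, let $\zeta$ be the corresponding limit, and write $1/\zeta = p + iy$. Then $y = 1/(2m_l|\zeta|^2) \le 2m_l$. Let $t \in (0,\pi/\eta_l)$ solve $t \tan(\eta_l t/2) = y$, and put
$$
x^\pm = -p \pm t, \qquad \theta^\pm = x^\pm \delta_l, \qquad z_l^\pm = z_l e^{i\theta^\pm}.
$$
Since $1 + \zeta x^\pm = \zeta(\pm t + iy)$, the two nonzero numbers
\begin{equation}\label{line}
e^{-i\eta_l x^\pm/2} (1 + \zeta x^\pm)
\end{equation}
are real multiples of $\zeta e^{i\eta_l p/2}$. Also $t^2 \le 2y/\eta_l$, so Lemma~\ref{shape} gives
\begin{equation}\label{half}
\lim L |\varphi_N(z_l^\pm)|^2 = \eta_l |\zeta|^2 (t^2 + y^2) \le \frac{1}{m_l} + \eta.
\end{equation}
Since $L|z_l^+ - z_l^-| \to 2t\eta_l > 0$, we can fix $\Lambda \ge 2$ so that the $2K$ new points have mutual distances at least $2B/(\Lambda L)$ for large $N$. Let $N_0$ be the power of two in $[\Lambda L, 2\Lambda L)$.

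Now we define $\alpha'_n$ for $n \ge N$; from here on, the polynomials are those of $\alpha'$. Put $L' = \lfloor \eta' L \rfloor$ with $\eta' \in (0,1)$. On $[L,L+L')$, use \eqref{block} with the old points $z_1,\ldots,z_K$ and the constant profile $g = G > 0$. Put $\alpha_n' = 0$ elsewhere in $[N,N_0)$. From $N_0$ on, use Proposition~\ref{maintain} with the new points.

By Lemma~\ref{average}, the block $[L,L+L')$ acts at $z_l^\pm$ as $\cT(\omega_l e^{iL\theta^\pm} G) + O_G(\eta') + o(1)$. By \eqref{rotate}, the main term shrinks the line $\omega_l^{1/2} e^{iL\theta^\pm/2} \R$ by the factor $e^{-G}$. Moreover, $\varphi_L^* = \varphi_N^*$, and $e^{-iL\theta^\pm/2} \varphi_N^*(z_l^\pm)/\varphi_N^*(z_l)$ converges to \eqref{line}. Thus a single choice of $\omega_l$ serves both signs. For small $\eta'$ and large $N$, we obtain
$$
|\varphi_{L+L'}(z_l^\pm)| \le 2e^{-G} |\varphi_N(z_l^\pm)|.
$$
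Proposition~\ref{maintain}(ii) gives $\sum_{n \ge N_0} |\varphi_n|^2 \le 2B^2 N_0 |\varphi_{N_0}|^2$ at the new points. Adding up the successive ranges of $n$,
$$
\sum_{n \ge 0} |\varphi_n(z_l^\pm)|^2 \le \frac{1}{m_l} + o(1) + L|\varphi_N(z_l^\pm)|^2 \Bigl( 1 + O_G(\eta') + 8\Lambda(1 + 2B^2) e^{-2G} \Bigr).
$$
By \eqref{half}, the right side is at most $2/((1-\varepsilon)m_l)$ if $\eta$ is small, $G$ is large, $\eta'$ is small, and $N$ is large. Together with \eqref{atom}, this proves (ii).

On $[L,L+L')$ we have $|\alpha_n'| \le GK/L'$ and $n < 2L$. This proves (i), and it shows that $\beta = \alpha' 1_{[N,N_0)}$ has $\sum (n+1)|\beta_n|^2$ bounded independently of $N$. Hence $\Theta_M(2W\beta) \le \Psi(\|\Gamma_M(2W\beta)\|_2^2)$ is bounded independently of $M$ and $N$. It vanishes when $2M \le N$, so it is at most $\log(2M)$ for all $M$ if $N$ is large. Convexity of $\Theta_M$ and Proposition~\ref{maintain}(iii) now give (iii).
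\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Let $\alpha^{(0)}$ vanish on $[0,N_0)$, and continue it by Proposition~\ref{maintain} with $K = 1$, $z_1 = 1$, and $W = 2$. Take $N_0$ so large that $|\alpha_n^{(0)}| \le h(n)/(n+1)$. Let $m > 0$ be the mass of the point $1$.

Suppose $\alpha^{(s-1)}$ traps $2^{s-1}$ points, and let $d_{s-1}$ be their minimal distance, with $d_0 = 1$. Obtain $\alpha^{(s)}$ from Proposition~\ref{split} with
$$
W = 2^{s+1}, \qquad \varepsilon = \varepsilon_s = \min\{ 2^{-s-1}, d_{s-1}/10 \}, \qquad N = N_s > N_{s-1}.
$$
The constant in Proposition~\ref{split}(i) does not depend on $N_s$. We can therefore take $N_s$ so large that $|\alpha_n^{(s)}| \le h(n)/(n+1)$ for all $n$, and that $N_s$ is an allowed right endpoint in (iii) for the preceding step.

The sequences $\alpha^{(s)}$ converge termwise to $\alpha = \sum_{s \ge 0} \beta^{(s)}$, where $\beta^{(s)} = \alpha^{(s)} 1_{[N_s,N_{s+1})}$. Clearly $|\alpha_n| \le h(n)/(n+1)$. By convexity,
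$$
\Theta_N(\alpha) \le \sum_{s \ge 0} 2^{-s-1} \, \Theta_N(2^{s+1} \beta^{(s)}).
$$
The $s$th term is at most $2^{-s-1} \log(2N)$. It is also bounded in $N$, since $\beta^{(s)}$ has finite support. Hence $\Theta_N(\alpha) = o(\log N)$.

Let $\mu^{(s)}$ be the measure of $\alpha^{(s)}$, and let $\nu_s$ assign the mass $2^{-s-1} m$ to each of the $2^s$ trapped points. Since $\prod (1-\varepsilon_s) \ge \frac12$, we have $\nu_s \le \mu^{(s)}$. Moreover, $d_s \le 2\varepsilon_s \le d_{s-1}/5$, so all descendants of a point of generation $s$ stay within $d_s/8$ of it. Thus $\nu_s$ converges weakly to a measure $\nu$ of mass $m/2$. For each $s$, this measure is carried by $2^s$ disjoint arcs of equal mass and of length $O(5^{-s})$, so it is singular continuous. Termwise convergence of Verblunsky coefficients implies that $\mu^{(s)} \to \mu$ weakly. Therefore $\mu \ge \nu$, and $d\mu_{\rm sc} \neq 0$.
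\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) H\"older's inequality gives
$$
N \sum_{N \le n < 2N} |\alpha_n|^2 \le \|\Gamma_{2N}\|_2^2 \le (2N)^{1-2/p} \|\Gamma_{2N}\|_p^2,
$$
so \eqref{tail} holds for $\kappa < 2/p$. Apply Theorem~\ref{main} with $\Psi(t) = t^{p/2}$.

(b) Use Theorem~\ref{main}, and Theorem~\ref{converse} with $h(n) = \log(n+2)$.

(c) Sufficiency is Theorem~\ref{main}. If $F(N)/\log N \to \infty$, choose a positive nondecreasing $h \to \infty$ with $h(n) \le \log(n+2)$ and $\Psi(\pi^2 h(2N)^2) = O(F(N)/\log N)$. Theorem~\ref{converse}, applied to the gauge $te^{-1/t}$, gives a sequence with $|\alpha_n| \le h(n)/(n+1)$ and $d\mu_{\rm sc} \neq 0$. It obeys \eqref{tail}. By Hilbert's inequality, $\|\Gamma_N\| \le \pi h(2N)$, while $\|\Gamma_N\|_2^2 \le h(2N)^2 (1 + \log 2N)$. Since $\Psi(t)/t$ is nondecreasing,
$$
\tr \Psi(\Gamma_N^* \Gamma_N) \le \Psi(\pi^2 h(2N)^2) \, (1 + \log 2N) = O(F(N)),
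$$
as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{b} R.~Bhatia, \textit{Matrix Analysis}, Springer, New York, 1997.

\bibitem{ck} M.~Christ and A.~Kiselev, Maximal functions associated to filtrations, \textit{J.\ Funct.\ Anal.} \textbf{179} (2001), 409--425.

\bibitem{d} D.~Damanik, Verblunsky coefficients with Coulomb-type decay, \textit{J.\ Approx.\ Theory} \textbf{139} (2006), 257--268.

\bibitem{dgo} D.~Damanik, S.~Guo, and D.~C.~Ong, Simon's OPUC Hausdorff dimension conjecture, arXiv:2011.01411.

\bibitem{gi} B.~L.~Golinskii and I.~A.~Ibragimov, On Szeg\H{o}'s limit theorem, \textit{Math.\ USSR Izv.} \textbf{5} (1971), 421--444.

\bibitem{gkpy} L.~Golinskii, A.~Kheifets, F.~Peherstorfer, and P.~Yuditskii, Scattering theory for CMV matrices: uniqueness, Helson--Szeg\H{o} and strong Szeg\H{o} theorems, arXiv:1008.3284.

\bibitem{kvz} R.~Killip, M.~Vi\c{s}an, and X.~Zhang, Low regularity conservation laws for integrable PDE, \textit{Geom.\ Funct.\ Anal.} \textbf{28} (2018), 1062--1090.

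\bibitem{k} A.~Kiselev, Imbedded singular continuous spectrum for Schr\"odinger operators, \textit{J.\ Amer.\ Math.\ Soc.} \textbf{18} (2005), 571--603.

\bibitem{kls} A.~Kiselev, Y.~Last, and B.~Simon, Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators, \textit{Commun.\ Math.\ Phys.} \textbf{194} (1998), 1--45.

\bibitem{lukic} M.~Lukic, Orthogonal polynomials with recursion coefficients of generalized bounded variation, arXiv:1008.3844.

\bibitem{s} B.~Simon, The Golinskii--Ibragimov method and a theorem of Damanik and Killip, \textit{Int.\ Math.\ Res.\ Not.} (2003), 1973--1986.

\bibitem{simon1} B.~Simon, \textit{Orthogonal Polynomials on the Unit Circle. Part 1: Classical Theory}, American Mathematical Society, Providence, 2005.

\bibitem{simon2} B.~Simon, \textit{Orthogonal Polynomials on the Unit Circle. Part 2: Spectral Theory}, American Mathematical Society, Providence, 2005.

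\bibitem{z} A.~Zygmund, \textit{Trigonometric Series}, second edition, Cambridge University Press, Cambridge, 1959.

\end{thebibliography}

\end{document}
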